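# Two faces and a thin tube: a short proof that a genus one surface beats the tetrahedral cone

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bellettini, Paolini and Pasquarelli proved that the edges of a sufficiently elongated tetrahedron are spanned by a surface of genus one with less area than a conelike surface. We give a short proof that works for every tetrahedron, including the regular one. A conelike surface blocks the lines through the tetrahedron, so it has at least half the area of the boundary. Two faces, slightly pinched and joined by a thin tube, have less. We also give a self-contained proof of the original inequality for the original competitor, with the same constants.

## 1. Introduction

Let $W$ be a closed, nondegenerate solid tetrahedron. We write $|E|$ for the area (two-dimensional Hausdorff measure) of $E\subset\mathbb R^3$.

Following [1, Definition 6.1], a set $K$ is **conelike** if it meets every path that starts on one face of $W$, travels through the interior, and ends on another face. We take conelike sets to be Borel and rectifiable, as the coarea argument in [1] implicitly does, and of finite area.

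The competitors have the topology proposed by R. Hardt, drawn in [8, Fig. 1.1.1] and described in [1, §1]. We say that $\Sigma\subset W$ is of **Hardt type** if, for some labelling $A,B,C,D$ of the vertices, $\Sigma=T\cup F_1\cup F_2$, where:

* **(H1)** $T$ is an embedded torus with one hole, bounded by the skew quadrilateral $ACBD$.
* **(H2)** The *fins* $F_1,F_2$ are disjoint flat discs. Each is bounded by an edge ($AB$ and $CD$ respectively) and by the arc $F_i\cap T$, which meets $\partial T$ only at its ends.
* **(H3)** $W\setminus\Sigma$ has two components, the *tunnels*. One joins the two faces containing $AB$. The other joins the two faces containing $CD$.

Such a surface spans all six edges and has two triple curves and no quadruple point. It deformation retracts onto $T$, so it is not simply connected, and it has genus one in the sense of [1].

### Previous results

For the regular tetrahedron, the cone over the edges has least area among surfaces separating the four faces (Taylor [10], Lawlor and Morgan [8]). Huff constructed conelike soap films on a two-parameter family of tetrahedra [5] and studied Hardt's topology on modified frames [6].

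Bellettini, Paolini and Pasquarelli [1] consider the tetrahedron $W_h$ with vertices $(h,\pm1,0)$ and $(-h,0,\pm1)$, which is regular for $h=1/\sqrt2$. Their main theorem says that *for large $h$ there is a surface with Hardt's topology that spans the edges of $W_h$ and has less area than a conelike surface*. Their estimates give this for $h\ge16$, and they note that the regular case is not covered.

Their proof slices the conelike surface, bounds each slice by the length of a Steiner tree, and integrates by the coarea formula. It then replaces a slab of the surface and compares areas as $h\to\infty$. I know of no other proof. The later papers [2, 11] develop the covering space method of [1] in other directions.

### What is new

**Theorem 1.** *For every tetrahedron $W$ there is a polyhedral surface $\Sigma$ of Hardt type such that every conelike set $K$ satisfies*
$$|\Sigma|<\tfrac12|\partial W|\le |K|.$$

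This contains the main theorem of [1] and removes the elongation hypothesis. The proof, in Section 2, uses no slicing, Steiner trees, coarea formula or asymptotics in $h$. Its only analytic tool is the area formula for an orthogonal projection. The surface $\Sigma$ does not depend on $K$, so its topology can be checked directly. In [1] the competitor contains two pieces of $K$, and its topology depends on their shape.

The lower bound in Theorem 1 is the classical Cauchy–Crofton bound for opaque sets, due in the plane to Jones [7]; see [3] for opaque sets in space. Pinching a sharp dihedral angle and attaching a thin tube are also standard devices. The new observation is that together they prove the theorem.

The formal statement [1, Theorem 6.2] concerns one particular competitor, which is later used in the covering space model of [1]. Section 3 recovers that statement too, replacing the appeal to Steiner trees by an elementary argument. Section 3 is not needed for Theorem 1.

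As in [1], the competitors are not claimed to be minimal surfaces. Whether a stable soap film of Hardt type spans the regular tetrahedron is a different question, which we do not settle.

## 2. Proof of Theorem 1

### Step 1. A conelike set has at least half the area of the boundary

Fix a unit vector $u$, and let $E$ be a rectifiable set with unit normal $\nu$. By the area formula [4, 3.2.20], $\int_E|\nu\cdot u|$ is the integral, over the lines parallel to $u$, of the number of points in which the line meets $E$.

Almost every such line that meets $W$ enters through one face, crosses the interior, and leaves through another face. It therefore meets $\partial W$ twice and $K$ at least once. Hence
$$\int_K|\nu\cdot u|\ \ge\ \frac12\int_{\partial W}|\nu\cdot u| .$$
Average over $u$ in the unit sphere. The mean of $|\nu\cdot u|$ is the same positive number for every unit vector $\nu$, so $|K|\ge\frac12|\partial W|$.

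### Step 2. Five edges can be spanned with less than half

Label the vertices so that $ACD$ and $BCD$ are two faces of least total area, and let $\theta$ be their dihedral angle. Then
$$|ACD|+|BCD|\le\tfrac12|\partial W|, \tag{1}$$
with equality only if all four faces have the same area. In that case the four outer unit normals sum to zero, so two of them have negative inner product. We choose those two faces, and then $\theta<\pi/2$.

Start at the midpoint of $CD$ and move a small distance $r$ into $W$, perpendicularly to $CD$ and bisecting the dihedral angle. Call the resulting interior point $P$, and put
$$\Delta_A=PAC\cup PAD,\qquad \Delta_B=PBC\cup PBD,\qquad Y=\Delta_A\cup\Delta_B\cup PCD .$$
Thus $Y$ is the cone from $P$ over the five edges other than $AB$.

Let $\ell$ be the length of $CD$, so that $|PCD|=\ell r/2$. The orthogonal projection $P'$ of $P$ onto the plane $ACD$ lies in the triangle $ACD$, at distance $r\cos(\theta/2)$ from $CD$. By Pythagoras, replacing $P$ by $P'$ changes its distances from the lines $AC$ and $AD$ by $O(r^2)$. Therefore
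$$|\Delta_A|=|ACD|-|P'CD|+O(r^2)=|ACD|-\tfrac12\ell r\cos\tfrac\theta2+O(r^2).$$
The same holds with $B$ in place of $A$, so
$$|Y|=|ACD|+|BCD|-\ell r\left(\cos\tfrac\theta2-\tfrac12\right)+O(r^2).$$
Either (1) is strict or $\cos(\theta/2)>1/2$. In both cases we can fix $r>0$ such that
$$|Y|<\tfrac12|\partial W|. \tag{2}$$

### Step 3. The sixth edge and the handle cost arbitrarily little

Project orthogonally along $AB$. The points $A,B$ have a common image $m$. Let $c,d,p$ be the images of $C,D,P$. Then $p$ lies inside the triangle $mcd$.

Both $\Delta_A$ and $\Delta_B$ are graphs over the quadrilateral $\Omega=mpc\cup mpd$. For $x\in\Omega$, let $I_x$ be the segment over $x$ that joins the two graphs. It is no longer than $I_m=AB$, and it degenerates to a point exactly when $x\in cp\cup pd$. These segments fill the solid $U=PABC\cup PABD$.

Take a point $q$ of the open segment $mp$, close to $m$. Take a small closed triangle $\delta$ in the interior of $\Omega$ that meets the segment $mq$ only at $q$.

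```
              m
             /|\
            / | \
           /  q  \
          /  /δ\  \          the view along AB
         /   ---   \
        /     p     \
       /  .-'   '-.  \
      c ------------- d
```

Define $\Sigma$ by removing from $Y$ the two open discs over the interior of $\delta$, and adding
$$\text{the tube }\ \bigcup_{x\in\partial\delta}I_x\qquad\text{and the strip }\ F_1=\bigcup_{x\in mq}I_x .$$
The added area is at most
$$\operatorname{length}(AB)\cdot\operatorname{length}(mq\cup\partial\delta),$$
which we can make as small as we please. By (2), we can therefore arrange that $|\Sigma|<\frac12|\partial W|$.

It remains to read off the topology.

**(H1)** The set $\Delta_A\cup\Delta_B$ is a disc bounded by $ACBD$. Let $T$ be this disc with the two holes cut out and joined by the tube. It is a connected embedded surface with one boundary curve and Euler characteristic $-1$. It is orientable, because adding the faces $ABC$ and $ABD$ gives a closed surface embedded in $\mathbb R^3$. So $T$ is a torus with one hole.

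**(H2)** The strip $F_1$ is a trapezoid in the plane $PAB$. One of its sides is $AB$, and it meets $T$ exactly in the other three. The triangle $F_2=PCD$ meets $T$ exactly in $CP\cup PD$. The fins are disjoint because their projections $mq$ and $pcd$ are disjoint.

**(H3)** The part of $U\setminus\Sigma$ outside the tube consists of the open segments over the connected set $\Omega\setminus(cp\cup pd\cup mq\cup\delta)$. This is a tunnel from $ABC$ to $ABD$. The rest of $W\setminus\Sigma$ consists of the two chambers $PACD$ and $PBCD$, joined through the inside of the tube. This is a tunnel from $ACD$ to $BCD$.

As in Hardt's picture, each triple curve runs along the wall of a tunnel: $F_2\cap T$ along the first and $F_1\cap T$ along the second. This proves Theorem 1. ∎

**Example.** In $W_h$, take $A,B=(h,\pm1,0)$, $C,D=(-h,0,\pm1)$ and $P=(r-h,0,0)$. For $h\ge1/\sqrt2$ this labelling is allowed in Step 2, so the fins lie on the same two edges as in [1]. Here
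$$|Y|=r+2\sqrt{1+r^2+(2h-r)^2},\qquad \tfrac12|\partial W_h|=2\sqrt{1+4h^2}.$$
For the regular tetrahedron, $r=\sqrt2/4$ gives $|Y|=3+\sqrt2/4\approx3.35$. Half the boundary has area $2\sqrt3\approx3.46$, and the cone has area $3\sqrt2\approx4.24$.

**Remark.** Theorem 1 holds with no regularity assumption on $K$. If $|K|<\infty$, enlarge $K$ to a Borel set of the same area. By the Besicovitch–Federer theorem [9, Theorem 18.1], its purely unrectifiable part projects to a null set in almost every direction. Step 1 then applies to the rectifiable part.

## 3. The original competitor

The section of $W_h$ by the plane $x=ht$ is a rectangle with sides $1+t$ and $1-t$. Given a conelike set $K$ and $0<\tau<1$, the competitor $\Sigma_\tau$ of [1, §6.1] agrees with $K$ in $\{|x|>h\tau\}$. In the slab $\{|x|\le h\tau\}$ it consists of:

* the parts in $\{0\le x\le h\tau\}$ of the two faces containing the edge at $x=h$;
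* the parts in $\{-h\tau\le x\le0\}$ of the other two faces;
* subsets of the three sections $x=0,\pm h\tau$, which close up the surface.

**Theorem 2.** *For all $h>0$ and $0<\tau<1$,*
$$|K|-|\Sigma_\tau|\ \ge\ h\tau\left[\sqrt3\,(2-\tau)-(2+\tau)\right]-3-\frac1h .$$
*In particular, $|\Sigma_\tau|<|K|$ whenever $\tau<2(2-\sqrt3)$ and $h$ is large enough. For $\tau=2-\sqrt3$, every $h\ge16$ works.*

In [1, Theorem 6.2] a number $s\in(0,2-\sqrt3)$ is given, and $\tau>s$ is required so that $\Sigma_\tau$ misses two auxiliary wires at $x=\pm sh$. Theorem 2 covers every such $s$. It therefore also supplies the area inequality used for the triple cover in [1, Theorem 6.3].

The slicing below is that of [1]. The new part is a direct proof of the planar bound, which [1] takes from the theory of Steiner trees. Weighted projections of this kind are in the spirit of the paired calibrations of [8].

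**Lemma.** *Let $R$ be a rectangle of width $a$ and height $b\le a$. Let $E\subset R$ be a rectifiable Borel set of finite length $L$ that meets every path joining two different sides through the interior. Then $L\ge a+\sqrt3\,b$.*

*Proof.* A *chord* is a horizontal or vertical segment joining opposite sides through the interior of $R$. Say that $p\in E$ is *lit* from a side if $p$ lies on a chord with an end $e$ on that side and the *beam* $[e,p)$ misses $E$. The set of points lit from a given side is measurable, since its complement is a projection of a Borel set.

By hypothesis, a horizontal beam never meets a vertical beam. Let $V$ be the set of points lit from both top and bottom, and $H$ the set of points lit from both left and right. The vertical chord through $p\in V$ consists of $p$ and two beams, so no horizontal beam meets it. The symmetric statement holds for $H$. This has two consequences.

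1. If $p\in V$ and $q\in H$, the crossing point of their chords must equal both $p$ and $q$. So one of $V,H$ has at most one point.
2. A point of $V$ that is also lit from the right must be the unique rightmost point of $V$. By symmetry, at most four points are lit from three or more sides.

Let $i(p)$ count the sides among top and bottom from which $p$ is lit, and let $j(p)$ count those among left and right. Off a finite set we have $i+j\le2$, and either $j\le1$ throughout or $i\le1$ throughout.

Almost every chord meets $E$ in a finite nonempty set. So the points lit from a side project injectively onto almost all of that side. Let $\varphi$ be the angle between the tangent to $E$ and the horizontal. The area formula gives
$$\int_E i\,|\cos\varphi|=2a,\qquad \int_E j\,|\sin\varphi|=2b .$$
If $j\le1$, then by Cauchy–Schwarz
$$i\,|\cos\varphi|+\sqrt3\,j\,|\sin\varphi|\le\sqrt{i^2+3j^2}\le2,$$
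and integration gives $L\ge a+\sqrt3\,b$. If $i\le1$, the same argument gives $L\ge b+\sqrt3\,a\ge a+\sqrt3\,b$. ∎

*Proof of Theorem 2.* By the coarea formula [4, 3.2.22], almost every slice of $K$ by a plane $x=\text{const}$ is rectifiable and of finite length, and the area of $K$ in a slab is at least the integral of these lengths. By the Lemma, the part of $K$ that is removed has area at least
$$2h\int_0^\tau\left(1+t+\sqrt3\,(1-t)\right)dt=h\tau(2+\tau)+\sqrt3\,h\tau(2-\tau).$$

The three sections have area at most $1$ each. The four pieces of faces are trapezoids with bases $1$ and $1+\tau$ and height $\tau\sqrt{h^2+1/4}$. So the area added is at most
$$3+\tau(2+\tau)\sqrt{4h^2+1}\ \le\ 3+2h\tau(2+\tau)+\frac1h .$$

Subtracting gives the stated inequality. The bracket in it is positive exactly when $\tau<2(2-\sqrt3)$. For $\tau=2-\sqrt3$ the right side is $(3\sqrt3-5)h-3-1/h$. This is positive for $h\ge16$, since $3\sqrt3-5>0.196$. ∎
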